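\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fa}{\mathrm{f}}
\newcommand{\sw}{\mathrm{s}}
\newcommand{\al}{\mathrm{a}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Longtime existence for compressible ideal MHD with low Mach and Alfv\'en numbers, uniformly in their ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
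\maketitle

\begin{quote}
\small\textbf{Abstract}: We study the 3D compressible ideal MHD equations near a uniform magnetic field, with Alfv\'en number $\eps$ and Mach number $\delta\le\nu_0\eps$, where $\nu_0<1$. For arbitrary ill-prepared Sobolev data of size $M$ we prove that the strong solution exists for a time at least $c\,\eps^{-1/3}M^{-4/3}$. On bounded time intervals it stays within $O(\eps^{1/3})$ of the linear evolution. The constants do not depend on $\delta/\eps$, so both the two-scale and the three-scale singular limits are covered. No symmetry, spatial weight or dissipation is used. The proof rests on decay estimates for magnetosonic waves that hold for all frequencies and all ratios. The Alfv\'en waves do not disperse, and the slow waves cease to do so as $\delta/\eps\to0$. They are treated by a null structure and by estimates for the energy flux through moving planes.

\textbf{AMS Subject Classification}: 35Q35; 76W05; 35B25
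\end{quote}

\section{Introduction}
This paper concerns the isentropic ideal magnetohydrodynamic (MHD) equations in $\R^3$:
\begin{equation}\label{mhd}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\
\rho(\partial_tu+u\cdot\nabla u)+\frac1{\delta^2}\nabla P(\rho)=\frac1{\eps^2}(\operatorname{curl}H)\times H,\\
\partial_tH=\operatorname{curl}(u\times H),\qquad \dv H=0.
\end{cases}
\end{equation}
Here $\rho$, $u$ and $H$ are the density, the velocity and the magnetic field. The pressure law $P$ is smooth with $P'(1)=1$, $\delta$ is the Mach number and $\eps$ is the Alfv\'en number. We consider flows near $(\rho,u,H)=(1,0,\mathbf e_3)$ in the regimes
\begin{equation}\label{regimes}
(1).\ \ \eps\to0,\ \ \frac\delta\eps=\mathrm{constant}<1;\qquad\qquad (2).\ \ \eps\to0,\ \ \frac\delta\eps\to0 .
\end{equation}
In both, sound is faster than Alfv\'en waves. The first is a two-scale limit and the second a three-scale limit. We fix any $\nu_0\in(0,1)$ and set
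\[
\nu:=\delta/\eps\in(0,\nu_0].
\]
Write $P(\rho)=P(1)+\delta p$, $H=\mathbf e_3+\eps b$ and $U=(p,u,b)$, and prescribe
\begin{equation}\label{data}
U|_{t=0}=U_0=(p_0,u_0,b_0),\qquad \dv b_0=0.
\end{equation}
It is convenient to work with $Z(t,x)=\eps U(\eps t,x)$. Keeping the letters $(p,u,b)$ for the components of $Z$, and putting $B=\mathbf e_3+b$ and $D_t=\partial_t+u\cdot\nabla$, we obtain
\begin{equation}\label{Z}
\begin{cases}
D_tp+\nu^{-1}\kappa\dv u=0,\\
D_tu+\rho^{-1}\big(\nu^{-1}\nabla p+\frac12\nabla|B|^2-B\cdot\nabla B\big)=0,\\
D_tb+B\dv u-B\cdot\nabla u=0,\qquad \dv b=0.
\end{cases}
\end{equation}
The coefficients $\rho$ and $\kappa=\rho P'(\rho)$ are smooth functions of $\nu p$, equal to $1$ at $0$. The linearization of \eqref{Z} is $\partial_tZ+\cL Z=0$, where
\[
\cL Z=\big(\nu^{-1}\dv u,\ \ \nu^{-1}\nabla p+\nabla b_3-\partial_3b,\ \ \mathbf e_3\dv u-\partial_3u\big).
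\]

A strong magnetic field is expected to suppress nonlinear effects. For \emph{incompressible} MHD this is well understood. Bardos, Sulem and Sulem \cite{BSS} obtained global solutions for localized data, and Sobolev versions are due to He, Xu and Yu \cite{HXY} and to Cai and Lei \cite{CL}. The small Alfv\'en number limit is studied in \cite{CCJL,JRZ}, and lifespan estimates are given in \cite{LY}. The basic mechanism is that the linear system carries only Alfv\'en waves, and two such waves interact only when they travel in opposite directions.

Much less is known for the \emph{compressible} system \eqref{mhd}. Its singular limits were introduced by Klainerman and Majda \cite{KM}. The small Alfv\'en number limit with general data is pointed out as open in \cite{CCJL}, following a remark in \cite{Majda}. Cheng, Ju and Schochet \cite{CJS} justified the three-scale limit for prepared data on a fixed time interval. Global results near a background field use damping or dissipation, see for instance \cite{QWXZ}, and shocks do form in the ideal system \cite{ACY}. To our knowledge it has remained open, in either regime of \eqref{regimes}, whether the lifespan of a general solution tends to infinity.

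For rotating fluids the corresponding question has a positive answer. Mu \cite{Mu} proved decay estimates for the rotating compressible Euler equations that hold for all frequencies and uniformly in the ratio of the Mach and Rossby numbers. His method is to split each frequency shell according to the degeneracies of a phase of the form $\tilde A\pm\tilde B$. The resulting lifespan was improved in \cite{KPTW}, and rotating incompressible MHD is treated in \cite{KY}. Our starting point is that the fast and slow magnetosonic frequencies of $\cL$ have the same form:
\begin{equation}\label{phases}
\omega_\fa=\frac{\tilde A+\tilde B}{2\nu},\qquad \omega_\sw=\frac{\tilde A-\tilde B}{2\nu},\qquad
\tilde A,\tilde B=\sqrt{(1+\nu^2)|\xi|^2\pm2\nu|\xi|\xi_3}.
\end{equation}
However, $\cL$ also has the Alfv\'en frequencies $\pm\xi_3$, for which there is no decay at all. Moreover, the dispersion of $\omega_\sw$ has strength $\nu^2$, and it degenerates on $\{\xi_3=0\}$.

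Our purpose is to settle the question in both regimes at once. The classical theory \cite{KM,Majda} gives the following.

\begin{proposition}\label{local}
Let $m\ge3$. There are $c,\eta_1>0$, independent of $\eps$ and $\delta$, such that for $\eps\|U_0\|_{H^m}\le\eta_1$ the problem \eqref{mhd}, \eqref{data} has a unique maximal solution $U\in C([0,T^*);H^m)$, with $T^*\ge c/\|U_0\|_{H^m}$. The solution continues as long as $\eps\|U(t)\|_{H^m}\le\eta_1$.
\end{proposition}

Our main results are as follows.

\begin{theorem}\label{main}
Let $m\ge6$ be an integer and $\nu_0\in(0,1)$. There are $\eta_0,c_0,C_0>0$, depending only on $m$, $\nu_0$ and $P$, with the following property. If $0<\delta\le\nu_0\eps$, $M=\|U_0\|_{H^m}$ and $0<\eps M\le\eta_0$, then
\begin{equation}\label{life}
T^*>T_0:=c_0\,\eps^{-1/3}M^{-4/3}.
\end{equation}
For $0\le t\le T_0$ we have $\|U(t)\|_{H^m}\le2M$ and
\begin{equation}\label{approx}
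\big\|\nabla\big(U(t)-e^{-t\cL/\eps}U_0\big)\big\|_{H^{m-2}}\le C_0\,\eps^{1/3}M^{4/3}(1+Mt).
\end{equation}
\end{theorem}

For a Fourier multiplier $\mathcal Q$, define the free Alfv\'en waves $U^{\mathcal Q}=(0,u^{\mathcal Q},b^{\mathcal Q})$ by
\[
(u^{\mathcal Q}\mp b^{\mathcal Q})(t,x)=\mathcal Q(u_0\mp b_0)(x\mp t\mathbf e_3/\eps).
\]
Let $\mathcal P$ be the Leray projection. Let $\mathcal P_\al$ be the multiplier that projects orthogonally onto the direction $\mathbf e_3\times\xi$.

\begin{corollary}\label{cor}
Fix $U_0\in H^6$ and $T>0$, and let $\eps\to0$ with $\delta\le\nu_0\eps$.

{\rm(i)} If $\delta^2/\eps^3\to\infty$, in particular in regime $(1)$, then $U-U^{\mathcal P_\al}\to0$ in $L^1(0,T;L^\infty(\R^3))$.

{\rm(ii)} If $\delta^2/\eps^3\to0$, then $U-U^{\mathcal P}\to0$ in $L^1(0,T;L^\infty(\R^3))$.
\end{corollary}

Section \ref{sec2} deduces these results from two propositions. The first, on the decay of the magnetosonic propagators, is proved in Section \ref{sec3}. The second, on the energy flux, is proved in Section \ref{sec4}. Some comments are in order.

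\begin{remark}
In terms of \eqref{Z}, data of size $\eta$ in $H^m$ give solutions on a time interval of length $c_0\eta^{-4/3}$, instead of the classical $c\eta^{-1}$. In terms of \eqref{mhd}, $T^*\to\infty$ even for data of size $\eps^{-\omega}$ with $\omega<1/4$. We do not claim that the exponent is optimal, and we do not treat $\nu\ge1$.
\end{remark}

\begin{remark}
The parameter-uniform splitting in Section \ref{sec3} follows the idea of \cite{Mu}. Several other tools are classical in spirit. Pairing a flux (local smoothing) estimate with a maximal function estimate goes back to Kenig, Ponce and Vega \cite{KPV}. Bounded monotone weights in the energy identity were used by Kato \cite{Kato} and Alinhac \cite{Al}. Summing estimates over short time intervals is as in Bahouri and Chemin \cite{BC}. The cancellation between co-propagating Alfv\'en waves is that of \cite{BSS}.

The new points are the null structure of Lemma \ref{tri} and the flux estimates of Proposition \ref{flux}. Since $\nu<1$, some waves overtake the Alfv\'en waves and others lag behind them. The energy flux through a plane moving with the Alfv\'en speed therefore has no sign, and it has to be microlocalized. The flux of the slow waves has size $\nu^2$ only, and the null structure compensates for this.
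\end{remark}

We use the following notation. We write $\xi=(\xi_h,\xi_3)$ and $\theta=\xi_3/|\xi|$. The $L^2(\R^3)$ norm is $\|\cdot\|$, and $\|f\|_{H^m}^2=\sum_{|\alpha|\le m}\|\partial^\alpha f\|^2$. A \emph{symbol} is a function homogeneous of degree zero in $\xi$, identified with a function on $\mathbb S^2$. The word \emph{smooth} always includes smoothness in $\nu$ on the closed interval $[0,\nu_0]$. Constants in $\lesssim$ are independent of $\nu$.

\section{Proof of Theorem \ref{main}}\label{sec2}

We first record the structure of \eqref{Z}. It reads $\partial_tZ+A^j(Z)\partial_jZ=0$, with $\xi_jA^j(Z)=u\cdot\xi+N(z,\xi)$, $z=(\nu p,b)$, and
\begin{equation}\label{N}
N(z,\xi)\begin{pmatrix}p'\\u'\\b'\end{pmatrix}=
\begin{pmatrix}\nu^{-1}\kappa\,\xi\cdot u'\\ \rho^{-1}\big[(\nu^{-1}p'+B\cdot b')\xi-(B\cdot\xi)b'\big]\\ (\xi\cdot u')B-(B\cdot\xi)u'\end{pmatrix}.
\end{equation}
A symmetrizer is $S=\operatorname{diag}(\kappa^{-1},\rho I_3,I_3)$, and $S(0)=I$. Let $\Lambda(\xi)=\xi_j\Lambda^j$ be the matrix $(p',u',b')\mapsto(\xi\cdot u',p'\xi,0)$. Then
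\begin{equation}\label{split}
A^j=\nu^{-1}\Lambda^j+A_1^j(Z),\qquad SA^j=\nu^{-1}\Lambda^j+A_2^j(Z),\qquad A_1^j,\,A_2^j\ \text{smooth}.
\end{equation}
The system is invariant under the time reversal $Z(t)\mapsto JZ(-t)$, where $J=\operatorname{diag}(1,-I_3,I_3)$.

The symmetric matrix $N(0,\xi)$ has eigenvalues $0,\pm\xi_3,\pm\omega_\sw,\pm\omega_\fa$. The eigenvalue $0$ belongs to $(0,0,\xi)$ and is excluded by $\dv b=0$. The numbers $\Omega=\nu\omega_\sw$ and $\Omega=\nu\omega_\fa$ solve
\begin{equation}\label{quartic}
\Omega^4-(1+\nu^2)|\xi|^2\Omega^2+\nu^2|\xi|^2\xi_3^2=0 .
\end{equation}
Thus $\omega_\sw=\xi_3w$ and $\nu\omega_\fa=|\xi|/w$, where $w=w(\theta^2)>0$ is given by
\[
w^2=\frac2{1+\nu^2+\sqrt{\Delta}},\qquad \Delta=(1+\nu^2)^2-4\nu^2\theta^2\ge(1-\nu_0^2)^2 .
\]
The function $w$ is smooth, and it increases from $w(0)=c_T:=(1+\nu^2)^{-1/2}$ to $w(1)=1$. More precisely,
\[
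w'=\nu^2h_0,\qquad w-c_T=\nu^2\theta^2h_1,\qquad 1-w=\nu^2(1-\theta^2)h_2 .
\]
Here $h_0=w^3/(2\sqrt\Delta)$ and its averages $h_1,h_2$ are smooth and positive, and $h_2(1)=h_0(1)$. It follows that
\begin{equation}\label{grad}
\begin{aligned}
\nabla_h\omega_\sw&=-2\nu^2h_0\theta^3\frac{\xi_h}{|\xi|},&\qquad \partial_3\omega_\sw-c_T&=\nu^2\theta^2\big(h_1+2h_0(1-\theta^2)\big),\\
\nabla_h(\nu\omega_\fa)&=\Big(\frac1w+\frac{2\theta^2w'}{w^2}\Big)\frac{\xi_h}{|\xi|},& \partial_3\omega_\sw-1&=\nu^2(1-\theta^2)(2h_0\theta^2-h_2).
\end{aligned}
\end{equation}

For $\xi_h\ne0$, an eigenvector for $\pm\xi_3$ is $(0,\mathbf e_3\times\xi,\mp\mathbf e_3\times\xi)$. With $d=w^{-2}-\nu^2\ge1-\nu_0^2$, an eigenvector for $\omega_\sw$ is
\begin{equation}\label{e}
e(\xi)=(p;\,u_h,u_3;\,b_h,b_3)=\Big(\nu;\ -dw\frac{\xi_3\xi_h}{|\xi_h|^2},\ \frac1w;\ d\frac{\xi_3\xi_h}{|\xi_h|^2},\ -d\Big).
\end{equation}
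One for $-\omega_\sw$ is $Je$. On $\{\xi_3=0\}$, $e$ equals the constant vector $e_0=(\nu;0,c_T^{-1};0,-1)$. We split $\R^7=\cA\oplus\cE\oplus\cG$ orthogonally, with
\[
\cA=\{p=u_3=b_3=0,\ u_h=-b_h\},\qquad \cE=\R e_0,
\]
and denote the projections by $P_\cA,P_\cE,P_\cG$. Alfv\'en waves with frequency $\xi_3$ take values in $\cA$. In \eqref{e} we have $u_h+b_h=\nu^2dh_2\,\xi_3\xi_h/|\xi|^2$, and the components $(p,u_3,b_3)$ of $e-e_0$ are $\nu^2\theta^2$ times smooth symbols. Hence
\begin{equation}\label{pol}
\begin{gathered}
P_\cG e=\nu^2\theta\cdot(\text{smooth}),\qquad P_\cE e\ \text{is smooth},\qquad (1-\theta^2)|e|^2\ \text{is smooth and positive},\\
P_\cA e=\theta\cdot(\text{smooth for }\xi_h\ne0),\qquad |P_\cA e|\lesssim|\theta||e| .
\end{gathered}
\end{equation}
Let $\Pi_{\al\pm},\Pi_{\sw\pm},\Pi_{\fa\pm}$ be the orthogonal eigenprojections of $N(0,\xi)$. We write $Z_{\al\pm}=\Pi_{\al\pm}(D)Z$, and likewise $Z_{\sw\pm}$, $Z_{\fa\pm}$. These six pieces add up to $Z$.

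\subsection{Norms adapted to moving slabs}
Let $I$ be a time interval with $|I|\le\tau$, where $\tau\ge1$, and put
\[
L=\tau^{1/3}.
\]
For $v\in\R$ let $V=v\mathbf e_3$. For $j=1,2,3$ and $k\in\mathbb Z$, define the slabs
\[
\Sigma^j_k=\{(t,x)\in I\times\R^3:\ kL\le x_j-V_jt<(k+1)L\}
\]
and the norms
\[
\|f\|_{X_v}=\max_j\Big(\sum_k\|f\|^2_{L^\infty(\Sigma^j_k)}\Big)^{1/2},\qquad
\|f\|_{Y_v}=\inf_{f=f_1+f_2+f_3}\ \sum_j\sup_k\|f_j\|_{L^2(\Sigma_k^j)} .
\]
Summing over slabs gives
\begin{equation}\label{XY}
\|fg\|_{L^2(I\times\R^3)}\le\|f\|_{X_v}\|g\|_{Y_v}.
\end{equation}

\subsection{Study of the propagators}
Let $\varphi\in C_c^\infty(\R^3\setminus\{0\})$ be radial. For a phase $\omega$ and a symbol $g$ define
\[
K[\omega,g](t,x)=\int e^{i(x\cdot\xi-t\omega(\xi))}g(\xi)\varphi(\xi)\,d\xi .
\]

\begin{proposition}\label{decay}
With $y=x-c_Tt\mathbf e_3$, we have
\[
|K[\omega_\fa,1]|\lesssim|t|^{-2/3},\qquad |K[\omega_\sw,\theta^2]|\lesssim(\nu^2|t|)^{-2/3},\qquad |K[\omega_\sw,1]|\lesssim(1+|y|)^{-2/3}.
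\]
Moreover, there is $C_1$ such that $|K[\omega_\sw,1]|\lesssim(1+|y|)^{-2}$ for $|y|\ge C_1|t|$.
\end{proposition}

This is proved in Section \ref{sec3}. It yields the following space-time estimates.

\begin{proposition}\label{st}
For $f\in H^2(\R^3)$,
\begin{align}
\|e^{\pm it\omega_\fa(D)}f\|_{L^1(I;L^\infty)}+\nu^{2/3}\|\theta(D)e^{\pm it\omega_\sw(D)}f\|_{L^1(I;L^\infty)}&\lesssim\tau^{2/3}\|f\|_{H^2},\label{st1}\\
\|e^{-it\omega_\sw(D)}f\|_{X_{c_T}}+\|f(x-t\mathbf e_3)\|_{X_1}&\lesssim\|f\|_{H^2}.\label{st2}
\end{align}
\end{proposition}

\begin{proof}
Localize to $|\xi|\sim\lambda$, with $\lambda\in2^{\mathbb Z}$. By homogeneity the $TT^*$ kernels are $K_\lambda(t,x)=\lambda^3K(\lambda t,\lambda x)$, with $K$ as in Proposition \ref{decay}. The squared norms of the operators in \eqref{st1}, acting on $L^2$, are thus at most
\[
C\int_I\int_I\lambda^{7/3}|t-t'|^{-2/3}\,dt\,dt'\lesssim\lambda^{7/3}\tau^{4/3}.
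\]
By Young's inequality on $\mathbb Z$, the squared norm of the first operator in \eqref{st2} is at most a constant times
\begin{align*}
\max_j\sum_{k}\ \sup_{|t|\le\tau,\ |y_j-kL|\le L}|K_\lambda|
&\lesssim\lambda^3+\sum_{2\le|k|\le C\tau/L}\frac{\lambda^3}{(\lambda L|k|)^{2/3}}+\sum_{|k|>C\tau/L}\frac{\lambda^3}{(\lambda L|k|)^{2}}\\
&\lesssim\lambda^3+\lambda^{7/3}\frac{\tau^{1/3}}L+\lambda\lesssim\lambda^3+\lambda .
\end{align*}
The square roots of these bounds are summable over $\lambda$ against the $H^2$ norm. The estimate for $f(x-t\mathbf e_3)$ is the Sobolev inequality on unit cubes.
\end{proof}

From now on $\eta$ is small, and we assume:
\begin{equation}\label{boot}
\tau=\eta^{-1},\qquad Z\ \text{is a smooth solution of \eqref{Z} on }I,\qquad \sup_I\|Z(t)\|_{H^m}\le2\eta .
\end{equation}
By \eqref{split}, $\|\partial_tZ+\cL Z\|_{L^1(I;H^{m-1})}\lesssim\tau\eta^2=\eta$. We apply Duhamel's formula, Minkowski's inequality and Proposition \ref{st}. For $|\beta|\le m-3$ and any measurable matrix symbol $g$ with $|g|\lesssim|\theta|$, this gives
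\begin{equation}\label{low}
\begin{aligned}
\|\partial^\beta Z_{\fa\pm}\|_{L^1(I;L^\infty)}+\nu\|g(D)\partial^\beta Z_{\sw\pm}\|_{L^1(I;L^\infty)}&\lesssim\tau^{2/3}\eta,\\
\|\partial^\beta Z_{\sw+}\|_{X_{c_T}}+\|\partial^\beta Z_{\al+}\|_{X_1}&\lesssim\eta .
\end{aligned}
\end{equation}

Duhamel's formula loses a derivative, so the top order needs a different estimate. We call $W=(p',u',b')$ \emph{admissible of size $\mu$} if $\dv b'=0$ and, on $I$,
\[
\partial_tW+A^j(\tilde Z)\partial_jW=F,\qquad \|W\|+\||D|^{-1}W\|+\eta^{-1}\|F\|\le\mu ,
\]
where $\tilde Z=Z$ or $\tilde Z=0$. There are two examples.
\begin{itemize}
\item For $1\le|\alpha|\le m$, $\partial^\alpha Z$ is admissible of size $C\eta$, by \eqref{split} and the usual commutator estimate.
\item If $\partial_tY+\cL Y=0$ and the magnetic part of $Y$ is divergence free, then $\partial_iY$ is admissible of size $C\|Y\|_{H^1}$.
\end{itemize}

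\begin{proposition}\label{flux}
Assume \eqref{boot}. Let $W$ be admissible of size $\mu$, and let $g$ be a smooth scalar symbol. Then
\begin{align}
\|P_\cG W\|_{Y_1}+\nu\|P_\cE W\|_{Y_1}&\lesssim L^{1/2}\mu,\label{F1}\\
\|P_\cG W\|_{Y_{c_T}}+\nu\|P_\cA W\|_{Y_{c_T}}+\nu\|(\theta g)(D)W\|_{Y_{c_T}}&\lesssim L^{1/2}\mu.\label{F2}
\end{align}
\end{proposition}

This is proved in Section \ref{sec4}.

\subsection{The null structure}
Let $Y^i=(p^i,u^i,b^i)$, $i=1,2,3$, be fields with $\dv b^i=0$; the superscripts are labels. We shall meet the following trilinear expressions:
\begin{align*}
\mathcal T_1&=(\text{a component of }Y^1)\,(\dv u^2)\,(\text{a component of }Y^3),\\
\mathcal T_2&=(u^1\cdot\nabla)Y^2\cdot Y^3-(b^1\cdot\nabla)b^2\cdot u^3-(b^1\cdot\nabla)u^2\cdot b^3,\\
\mathcal T_3&=p^1\nabla p^2\cdot u^3+\nu p^1(\nabla b_3^2-\partial_3b^2)\cdot u^3 .
\end{align*}
We call $Y^1$, $\nabla Y^2$ and $Y^3$ their \emph{factors}.

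\begin{lemma}\label{tri}
Assume \eqref{boot}. Suppose that one factor (the low one) consists of derivatives of $Z$ of order at most $m-3$. Suppose that the other two (the high ones) are admissible of sizes $\mu_1,\mu_2$. Then
\[
\Big|\int_I\int_{\R^3}\mathcal T_l\,dx\,dt\Big|\lesssim\tau^{2/3}\eta\mu_1\mu_2,\qquad l=1,2,3 .
\]
\end{lemma}

\begin{proof}
A term has the required bound in each of two situations.
\begin{itemize}
\item[(a)] The low factor is $O(\tau^{2/3}\eta)$ in $L^1(I;L^\infty)$.
\item[(b)] For some $v$, the low factor is $O(\eta)$ in $X_v$ and one high factor is $O(L^{1/2}\mu_i)$ in $Y_v$.
\end{itemize}
For (b), use \eqref{XY}, put the remaining factor in $L^2(I\times\R^3)$, and note that $L^{1/2}\tau^{1/2}=\tau^{2/3}$.

Decompose the low factor into its six waves. The fast waves fall under (a), by \eqref{low}. Time reversal exchanges the signs $\pm$ and preserves each $\mathcal T_l$ up to sign. So it remains to consider $Z_{\al+}$ and $Z_{\sw+}$.

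In $\mathcal T_1$ replace $\dv u^2$ by $\dv(u^2+b^2)$. Then write $\mathcal T_l=\sum_j\mathcal T^j(Y^1,\partial_jY^2,Y^3)$, with bounded trilinear forms $\mathcal T^j$ on $\R^7$. For $l=2$,
\[
\mathcal T^j(Y^1,Y^2,Y^3)=u^1_j\big[p^2p^3+(u^2+b^2)\cdot(u^3+b^3)\big]-(u_j^1+b_j^1)(b^2\cdot u^3+u^2\cdot b^3).
\]
On $\cA$ we have $p=0$ and $u+b=0$. On unit vectors of $\cE$ we have $p=O(\nu)$, $u+b=O(\nu^2)$ and $u_h=b_h=0$. Inspecting the three forms, we find:
\begin{itemize}
\item[(N1)] $\mathcal T^j=O(\nu^2)$ when all arguments lie in $\cA\oplus\cE$;
\item[(N2)] $\mathcal T^j=0$ when all arguments lie in $\cA$;
\item[(N3)] for $j=1,2$, $\mathcal T^j=0$ when all arguments lie in $\cE$.
\end{itemize}
We now split every factor along $\cA\oplus\cE\oplus\cG$.

\textbf{The case of $Z_{\al+}$.} The low factor lies in $\cA$ and is $O(\eta)$ in $X_1$. If a high factor lies in $\cG$, then (b) holds by \eqref{F1}. If none does and one lies in $\cE$, then (b) holds by (N1) and \eqref{F1}. The remaining term vanishes by (N2).

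\textbf{The case of $Z_{\sw+}$.} The low factor is $O(\eta)$ in $X_{c_T}$. If it lies in $\cG$, then (a) holds by \eqref{pol} and \eqref{low}. If a high factor lies in $\cG$, then (b) holds by \eqref{F2}. In all other terms (N1) provides the factor $\nu^2$, and there are three possibilities.
\begin{itemize}
\item A high factor lies in $\cA$. Then (b) holds by \eqref{F2}.
\item The low factor lies in $\cA$. Then (a) holds by \eqref{pol} and \eqref{low}.
\item All factors lie in $\cE$. By (N3) only $j=3$ contributes, and
\[
\partial_3Y^2=\sum_i(\theta\xi_i/|\xi|)(D)\,\partial_iY^2 .
\]
If $\nabla Y^2$ is the low factor, (a) holds by \eqref{low}. If it is a high factor, (b) holds by \eqref{F2}.\qedhere
\end{itemize}
\end{proof}

\subsection{Longtime existence and the singular limits}
Let $\eta=\eps M=\|Z(0)\|_{H^m}$. All estimates below depend only on $H^m$ norms. By the usual approximation argument we may therefore assume $U_0\in H^\infty$.

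Expanding \eqref{Z} gives $\partial_tZ+\cL Z+Q(Z)=O(|Z|^2|\nabla Z|)$. With $\kappa_1$ the derivative of $\kappa$ at $0$,
\begin{equation}\label{Q}
Q(Z)=\begin{pmatrix}u\cdot\nabla p+\kappa_1p\dv u\\ u\cdot\nabla u-b\cdot\nabla b+\frac12\nabla|b|^2-p\nabla p-\nu p(\nabla b_3-\partial_3b)\\ u\cdot\nabla b-b\cdot\nabla u+b\dv u\end{pmatrix}.
\end{equation}
By \eqref{split}, the remainder is $O(\eta^3)$ in $H^{m-1}$, uniformly in $\nu$.

\textbf{Energy estimate.} Assume \eqref{boot}. Let $W=\partial^\alpha Z=(p_\alpha,u_\alpha,b_\alpha)$ and $E_\alpha=\int SW\cdot W$, for $|\alpha|\le m$. Using \eqref{N} and $\dv b=0$, we get
\begin{equation}\label{en}
\frac{dE_\alpha}{dt}=\int(D_tS+S\dv u)W\cdot W+2\int(u_\alpha\cdot\nabla b)\cdot b_\alpha-2\int S[\partial^\alpha,A_1^j(Z)]\partial_jZ\cdot W .
\end{equation}
Since $S$ is a function of $\nu p$, $D_tS$ equals $\dv u$ times a smooth matrix.

For $\alpha=0$ the second term is $-\int|b|^2\dv u$, so $|dE_0/dt|\lesssim\eta^2\|\dv u\|_{L^\infty}$. Alfv\'en waves are divergence free, and $\xi\cdot u=\nu^2w\xi_3$ in \eqref{e}. Hence \eqref{low} gives $\|\dv u\|_{L^1(I;L^\infty)}\lesssim\tau^{2/3}\eta$.

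Now let $|\alpha|\ge1$. Up to an error $O(\eta^4)$, the right side of \eqref{en} equals its cubic part. The first term is then a sum of terms $\mathcal T_1$, with low factor $\nabla Z$. The magnetic pressure contributes to the commutator the vector
\[
\sum_k[\partial^\alpha,b_k]\nabla b_k=\nabla R_\alpha+\sum_k(\partial^\alpha b_k)\nabla b_k,\qquad R_\alpha=\frac12\sum_{0<\beta<\alpha}\binom\alpha\beta\partial^\beta b\cdot\partial^{\alpha-\beta}b .
\]
The last sum in the first identity cancels the second term of \eqref{en}. Writing $\partial^\alpha=\partial_i\partial^{\alpha'}$, we have
\[
\int\nabla R_\alpha\cdot u_\alpha=\int\partial_iR_\alpha\,\dv\partial^{\alpha'}u ,
\]
which is a sum of terms $\mathcal T_1$. By \eqref{Q}, all other commutators have the form $\mathcal T_l(\partial^\beta Z,\partial^{\alpha-\beta}Z,\partial^\alpha Z)$ with $0<\beta\le\alpha$.

In each of these terms all factors have order between $1$ and $m$. One of them has order at most $\lfloor(m+1)/2\rfloor\le m-3$. So Lemma \ref{tri} applies. Therefore $E=\sum_{|\alpha|\le m}E_\alpha$ changes between the endpoints of $I$ by at most
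\begin{equation}\label{incr}
C(\tau^{2/3}\eta^3+\tau\eta^4)\le C\eta^{7/3}.
\end{equation}

Suppose that $\|Z\|_{H^m}\le2\eta$ on $[0,t]$, where $t\le c_0\eta^{-4/3}$. Divide $[0,t]$ into at most $1+\eta t$ intervals of length at most $\tau$. Since $E=(1+O(\eta))\|Z\|_{H^m}^2$, \eqref{incr} gives
\[
\|Z(t)\|_{H^m}^2\le\eta^2\big(1+C\eta^{1/3}+Cc_0\big)\le2\eta^2,
\]
provided $\eta_0$ and $c_0$ are small. By continuity and Proposition \ref{local}, $Z$ exists beyond the time $c_0\eta^{-4/3}$, and $\|Z\|_{H^m}\le2\eta$ up to that time. Returning to $U$, we obtain \eqref{life} and $\|U(t)\|_{H^m}\le2M$.

\textbf{Comparison with the linear flow.} Let $I=[t_0,t_1]$ satisfy \eqref{boot}, and put $\mathcal D=Z(t_1)-e^{-(t_1-t_0)\cL}Z(t_0)$. Let $Y(t)=e^{-(t-t_1)\cL}Y_1$, where $\|Y_1\|_{H^1}\le1$ and the magnetic part of $Y_1$ is divergence free. For $|\alpha|\le m-1$,
\[
\langle\partial^\alpha\mathcal D,\partial_iY_1\rangle=-\int_I\langle\partial^\alpha Q(Z),\partial_iY\rangle\,dt+O(\tau\eta^3).
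\]
If $u_Y$ denotes the velocity part of $Y$, then $\langle\partial^\alpha\nabla|b|^2,\partial_iu_Y\rangle=\langle\partial^\alpha\partial_i|b|^2,\dv u_Y\rangle$. By \eqref{Q} and Leibniz' rule, the integrand is thus a sum of terms $\mathcal T_l$. In each of them one factor is a first derivative of $Y$. The other two are derivatives of $Z$ whose orders add up to $|\alpha|+1\le m$. The smaller order is at most $m/2\le m-3$, and the larger is at least $1$.

Lemma \ref{tri} now gives $\|\partial_i\partial^\alpha\mathcal D\|_{H^{-1}}\lesssim\tau^{2/3}\eta^2$, that is, $\|\nabla\mathcal D\|_{H^{m-2}}\lesssim\eta^{4/3}$. The group $e^{-t\cL}$ is unitary on Sobolev spaces, so summing over the intervals yields
\[
\|\nabla(Z(t)-e^{-t\cL}Z(0))\|_{H^{m-2}}\lesssim\eta^{4/3}(1+\eta t).
\]
This is \eqref{approx}, and Theorem \ref{main} is proved.

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\|f\|_{L^\infty}\lesssim\|\nabla f\|_{H^1}$, \eqref{approx} allows us to replace $U$ by $e^{-t\cL/\eps}U_0$. By \eqref{st1} with $\tau=T/\eps$, the fast part of this function is $O(\eps^{1/3})$ in $L^1(0,T;L^\infty)$. Its Alfv\'en part is $U^{\mathcal P_\al}$. It remains to study the slow part. Note that $\nu^2/\eps=\delta^2/\eps^3$.

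(i) The frequencies with $|\theta|\le\sigma$ contribute $O(\sigma^{1/2})$, by the Cauchy--Schwarz inequality. The others contribute $O(\sigma^{-1}(\eps/\nu^2)^{1/3})$, by \eqref{st1}. Let $\eps\to0$ and then $\sigma\to0$.

(ii) We have $|\omega_\sw-\xi_3|/\eps\lesssim|\xi|\nu^2/\eps\to0$. By \eqref{e}, as $\nu\to0$ the projection $\Pi_{\al\pm}+\Pi_{\sw\pm}$ tends to the orthogonal projection onto $\{p=0,\ b=\mp u,\ \xi\cdot u=0\}$. By dominated convergence, the sum of the Alfv\'en and slow parts differs from $U^{\mathcal P}$ by $o(1)$ in $L^\infty(0,T;H^2)$.
\end{proof}

\section{Proof of Proposition \ref{decay}}\label{sec3}
We split the frequency shell into pieces on which, after rescaling, the phase belongs to a compact family with some curvature. Each piece is estimated by the following lemma.

\begin{lemma}\label{osc}
Let $\psi$ and $\chi$ be smooth functions of $\xi$ that are radial in $\xi_h$ and depend smoothly on parameters in a compact set. Let $\psi$ be real, and let $\chi$ be supported in a fixed compact set $\mathcal K$. Assume that for every parameter, every point of $\mathcal K$ satisfies one of the conditions
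\begin{itemize}
\item[\rm(i)] $\xi_h=0$ and $D_h^2\psi$ is invertible;
\item[\rm(ii)] $\xi_h\ne0$, $\nabla_h\psi\neq0$, and $\partial_3^k\psi\ne0$ for some $k\in\{2,3,4\}$.
\end{itemize}
Then, uniformly in the parameters,
\[
\Big|\int e^{i(x\cdot\xi-t\psi)}\chi\,d\xi\Big|\lesssim(1+|t|+|x|)^{-3/4}.
\]
\end{lemma}

\begin{proof}
For $|x|\ge C|t|$ the phase is non-stationary. So it suffices to prove the bound $|t|^{-3/4}$ for $|t|\ge1$. By compactness we may localize in $(|\xi_h|,\xi_3)$ and in the parameters.

Near a point of type (i), stationary phase in $\xi_h$ gives $|t|^{-1}$. Near a point of type (ii), the phase is non-stationary in $\xi_h$ if $|x_h|\le c|t|$. If $|x_h|>c|t|$, we use polar coordinates for $\xi_h$. The angular integral equals $2\pi J_0(|x_h||\xi_h|)=O(|t|^{-1/2})$, and it does not depend on $\xi_3$. For fixed $|\xi_h|$, the integral in $\xi_3$ is $O(|t|^{-1/4})$ by van der Corput's lemma \cite[Ch.~VIII]{Stein}.
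\end{proof}

The condition on $\partial_3^k$ comes from the degree of \eqref{quartic}. Fix $\xi_h\ne0$ and $\nu\in[0,\nu_0]$, and let $\Omega(\xi_3)$ be a smooth real solution of \eqref{quartic}. We claim that
\begin{equation}\label{bez}
\Omega(\zeta)\neq0\quad\Longrightarrow\quad\partial_3^k\Omega(\zeta)\ne0\ \text{ for some }k\in\{2,3,4\}.
\end{equation}
If not, then $\Omega=\ell+O((\xi_3-\zeta)^5)$ for a real affine function $\ell\not\equiv0$. Substituting $\ell$ for $\Omega$ in \eqref{quartic} gives a polynomial in $\xi_3$ of degree at most four with a zero of order five. This polynomial vanishes identically. At $\xi_3=i|\xi_h|$ it equals $\ell(i|\xi_h|)^4$. Hence $\ell\equiv0$, a contradiction.

\subsection{Estimates for the fast waves}
By \eqref{grad} and \eqref{bez}, $\psi=\nu\omega_\fa$ satisfies the hypotheses of Lemma \ref{osc} on the whole shell, for $\nu\in[0,\nu_0]$. Therefore $|K[\omega_\fa,1]|\lesssim(1+|t|/\nu)^{-3/4}\lesssim|t|^{-2/3}$.

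\subsection{Estimates for the slow waves}
We write
\[
x\cdot\xi-t\omega_\sw=y\cdot\xi-\nu^2t\,\Psi(\xi),\qquad \Psi=\xi_3\theta^2h_1(\theta^2).
\]
The function $\Psi$ is smooth on the shell, up to $\nu=0$. Non-stationary phase gives the bound for $|y|\ge C_1|t|$.

For the other bounds, fix a small $\sigma_0$. We split the shell by smooth cutoffs in $\xi_3$ into a piece where $|\xi_3|\gtrsim\sigma_0$ and dyadic pieces where $|\xi_3|\sim\sigma\le\sigma_0$. The first piece is labelled $\sigma=1$. We claim that the contribution $K_\sigma$ of each piece to $K[\omega_\sw,\theta^n]$, for $n=0,2$, satisfies
\begin{equation}\label{piece}
|K_\sigma|\lesssim\sigma^{1+n}\big(1+\nu^2\sigma^3|t|+|y_h|+\sigma|y_3|\big)^{-2/3}.
\end{equation}

\textbf{The case of $|\xi_3|\gtrsim\sigma_0$.} We apply Lemma \ref{osc} to $\Psi$. By \eqref{grad}, $\nabla_h\Psi=-2h_0\theta^3\xi_h/|\xi|$. This gives (i) on the axis and $\nabla_h\Psi\neq0$ off it. For $\nu>0$, the condition on $\partial_3^k\Psi$ follows from \eqref{bez} with $\Omega=\nu\omega_\sw$. For $\nu=0$ we have $2|\xi|^2\Psi-\xi_3^3=0$, and the same argument applies. Indeed, for affine $\ell$ the polynomial $2|\xi|^2\ell-\xi_3^3$ has degree at most three and does not vanish at $\xi_3=i|\xi_h|$.

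\textbf{The case of $|\xi_3|\sim\sigma\le\sigma_0$.} Put $\xi_3=\sigma\zeta$, so that $|\zeta|\sim|\xi_h|\sim1$. Then $\Psi=\sigma^3\psi_\sigma$, where
\[
\psi_\sigma(\xi_h,\zeta)=\frac{\zeta^3}{|\xi_h|^2+\sigma^2\zeta^2}\,h_1\Big(\frac{\sigma^2\zeta^2}{|\xi_h|^2+\sigma^2\zeta^2}\Big).
\]
This function and the rescaled amplitude are smooth up to $\sigma=0$. The limit $\psi_0=h_1(0)\zeta^3/|\xi_h|^2$ satisfies (ii) with $k=2$. Hence so does $\psi_\sigma$, if $\sigma_0$ is small. Lemma \ref{osc} gives \eqref{piece}.

Finally we sum over $\sigma$. For $n=0$, \eqref{piece} is at most $C\sigma^{1/3}(1+|y|)^{-2/3}$. For $n=2$, it is at most $C\sigma(\nu^2|t|)^{-2/3}$. Both are summable, and Proposition \ref{decay} follows.

\section{Proof of Proposition \ref{flux}}\label{sec4}
We project $W$ on the wave families of the \emph{variable coefficient} system, and measure the flux of each piece through a moving slab. The case $\tilde Z=0$ is the special case $Z=0$ of \eqref{boot}, so we write $Z$ for $\tilde Z$. Throughout, $v\in\{1,c_T\}$ and $V=v\mathbf e_3$.

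\subsection{Smooth spectral projections}
We regard $z$ as a small variable, independent of $\nu$, and take $|\xi|=1$. The matrix $\nu N(z,\xi)$ is smooth and self-adjoint with respect to $S$. At $z=0$ it has the simple eigenvalues $\pm1/w$, of modulus at least $1$. Its other five eigenvalues lie in $[-\nu_0,\nu_0]$. Hence the projections $\Pi_{\fa\pm}(z,\xi)$ and $\Pi_*=I-\Pi_{\fa+}-\Pi_{\fa-}$ are smooth. At $\nu=0$, \eqref{N} shows that for every $z$, $\Pi_*$ is the orthogonal projection $\Pi_0(\xi)$ onto $\ker\Lambda(\xi)=\{p'=0,\ \xi\cdot u'=0\}$.

The matrix $\nu N\Pi_*$ vanishes at $\nu=0$, so $N\Pi_*$ is smooth. If $B\cdot\xi=0$ and $\nu>0$, then $N$ has rank two by \eqref{N}, and so $N\Pi_*=0$. By Hadamard's lemma,
\[
N\Pi_*=(B\cdot\xi)R(z,\xi)
\]
with $R$ smooth. By continuity $R$ commutes with $N$. At $z=0$ the nonzero eigenvalues of $R$ are $\pm1$ and $\pm w$, and $w\ge2^{-1/2}$. Therefore the spectral projections $\Pi_\pm(z,\xi)$ of $R$ for the positive and the negative pair are smooth on the whole sphere.

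Away from the axis $\xi_h=0$, the vector $(0,B\times\xi,\mp\sqrt\rho\,B\times\xi)$ is an eigenvector of $N$, with eigenvalue $\pm B\cdot\xi/\sqrt\rho$. The $S$-orthogonal projection $\Pi_{\al\pm}(z,\xi)$ onto it is smooth there, and so is $\Pi_{\sw\pm}=\Pi_\pm-\Pi_{\al\pm}$. All these matrices commute with $N$. At $z=0$ they agree with the projections of Section \ref{sec2}.

Take a finite smooth partition of unity $\{\chi\}$ on $\mathbb S^2$, independent of $\nu$. Two \emph{polar} cutoffs are supported near $\pm\mathbf e_3$, and the others are supported away from the axis. The supports are so small that the nonvanishing conditions in Section \ref{cases} hold on them for all $\nu\in[0,\nu_0]$. We consider the symbols $\mathcal M=\chi\Pi$, where
\[
\Pi\in\{\Pi_{\fa\pm},\Pi_\pm\}\ \ \text{if $\chi$ is polar},\qquad \Pi\in\{\Pi_{\fa\pm},\Pi_{\al\pm},\Pi_{\sw\pm}\}\ \ \text{otherwise}.
\]
Since $\dv b'=0$, $W$ is the sum of the pieces $W^\flat=\mathcal M(0,D)W$. It suffices to prove \eqref{F1} and \eqref{F2} for each piece.

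\subsection{The flux identity}
Fix a real Schwartz function $\phi_0$ with $\phi_0\ge1$ on $[0,1]$ and $\hat\phi_0$ compactly supported. For given $j$ and $k$, put
\[
\phi=\phi_0\big((x_j-V_jt)/L-k\big),\qquad K=A^j(0)-V_j .
\]

\begin{lemma}\label{id}
If $\Pi\ne\Pi_{\fa\pm}$, then $\big|\int_I\langle\phi^2KW^\flat,W^\flat\rangle\,dt\big|\lesssim L\mu^2$. If $\Pi=\Pi_{\fa\pm}$, the same holds with $\nu K$ in place of $K$.
\end{lemma}

\begin{proof}
We expand a smooth symbol $G(Z,\xi)$ in spherical harmonics, $G=\sum_lG_l(Z)\mathcal Y_l(\xi)$, and set $\Op(G)=\sum_lG_l(Z(t,x))\mathcal Y_l(D)$. The coefficients decay rapidly in $l$. So $\Op(G)$ is bounded on $L^2$, and it differs from $G(0,D)$ by an operator of norm $O(\eta)$.

A smooth scalar symbol $g$ satisfies
\begin{equation}\label{lip}
|g(\xi)-g(\xi')|\,(|\xi|+|\xi'|)\lesssim\|g\|_{C^1}|\xi-\xi'| .
\end{equation}
By Young's inequality on the Fourier side, $[g(D),\gamma]\partial_i$ and $\partial_i[g(D),\gamma]$ are therefore bounded on $L^2$, with norm $O(\|g\|_{C^1}\|\nabla\gamma\|_{H^2})$, for any function $\gamma(x)$. Consequently, in a product of operators $\Op(\cdot)$ and one derivative, all functions of $Z$ may be moved to the left, at the cost of an operator of norm $O(\eta)$.

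Suppose first that $\Pi\neq\Pi_{\fa\pm}$. Then $\mathcal M=\Pi_*\mathcal M\Pi_*$. So $\mathcal M=\mathcal M_0+\nu\mathcal M_1$, where $\mathcal M_0=\mathcal M|_{\nu=0}=\Pi_0\mathcal M_0\Pi_0$ and $\mathcal M_1$ is smooth. Define
\[
\mathfrak M=\Pi_0(D)\Op(\mathcal M_0)\Pi_0(D)+\nu\Op(\mathcal M_1),\qquad W^\sharp=\mathfrak MW .
\]
Since $\Lambda\Pi_0=\Pi_0\Lambda=0$, the large operator $\nu^{-1}\Lambda^i\partial_i$ commutes exactly with the first term of $\mathfrak M$. Up to an operator of norm $O(\eta)$, the commutator $[A^i(Z)\partial_i,\mathfrak M]$ thus has the symbol
\[
\sqrt{-1}\,\big([\Lambda(\xi),\mathcal M_1]+[\xi_iA_1^i,\mathcal M]\big)=\sqrt{-1}\,[\xi_iA^i,\mathcal M]=0 .
\]
The symbol $\mathcal M$ depends on $Z$ only through $z=(\nu p,b)$, and $|\partial_tz|\lesssim\eta$ by \eqref{Z}. Hence $[\partial_t,\mathfrak M]$ also has norm $O(\eta)$. We conclude that
\[
\|\partial_tW^\sharp+A^i(Z)\partial_iW^\sharp\|\lesssim\eta\mu .
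\]

Let $q=q(x_j-V_jt)$ be a primitive of $\phi^2$ with $|q|\lesssim L$. We integrate $\frac d{dt}\langle qSW^\sharp,W^\sharp\rangle$ over $I$. By \eqref{split}, $|\partial_tS|+|\partial_i(SA^i)|\lesssim\eta$. Since $\eta\tau=1$, we obtain
\begin{equation}\label{fl}
\Big|\int_I\big\langle\phi^2\big(\nu^{-1}\Lambda^j+A_2^j(Z)-V_jS(Z)\big)W^\sharp,W^\sharp\big\rangle\,dt\Big|\lesssim L\mu^2 .
\end{equation}
Now $\|W^\sharp-W^\flat\|\lesssim\eta\mu$. The $p$-components of $W^\sharp$ and $W^\flat$ come from $\nu\mathcal M_1$ alone. They are therefore $O(\nu\mu)$, and they differ by $O(\nu\eta\mu)$. Moreover, $\Lambda^jY\cdot\bar Y=2\operatorname{Re}(p\bar u_j)$ for $Y=(p,u,b)$. So replacing $Z$ by $0$ and $W^\sharp$ by $W^\flat$ in \eqref{fl} costs $O(\tau\eta\mu^2)=O(\mu^2)$. This proves the first claim.

For $\Pi=\Pi_{\fa\pm}$ we take $\mathfrak M=\Op(\mathcal M)$. The same argument applies, with every error multiplied by at most $\nu^{-1}$.
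\end{proof}

\subsection{A lower bound for the flux}
\begin{lemma}\label{gard}
Let $\mathsf e$ be a real vector symbol and $K'$ a constant real symmetric matrix. Suppose that $\Phi(\xi',\xi)=\mathsf e(\xi')\cdot K'\mathsf e(\xi)$ is smooth on $\mathbb S^2\times\mathbb S^2$. Suppose also that $\Phi(\xi,\xi)=\pm a(\xi)^2$ for a smooth real symbol $a$. Then
\[
\big|\langle\phi^2K'\mathsf e(D)f,\mathsf e(D)f\rangle\mp\|\phi\,a(D)f\|^2\big|\lesssim L^{-2}\||D|^{-1}f\|^2 .
\]
\end{lemma}

\begin{proof}
Write $\phi^2=\int e^{i\zeta x_j}n(\zeta)\,d\zeta$. Then $\|n\|_{L^1}\lesssim1$, and $|\zeta|\lesssim L^{-1}$ on the support of $n$. With $\xi'=\xi+\zeta\mathbf e_j$, the quantity to be estimated is a constant multiple of
\[
\iint n(\zeta)\big[\Phi(\xi',\xi)\mp a(\xi')a(\xi)\big]\hat f(\xi)\overline{\hat f(\xi')}\,d\xi\,d\zeta .
\]
The bracket is symmetric in $(\xi',\xi)$ and vanishes on the diagonal, so it vanishes there to second order. It is thus bounded by
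\[
C\Big|\frac{\xi}{|\xi|}-\frac{\xi'}{|\xi'|}\Big|^2\le C\frac{|\xi-\xi'|^2}{|\xi||\xi'|}.
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

We say that a function $G$ is \emph{controlled} if $\||D|^{-1}G\|\lesssim\mu$ on $I$ and, for some fixed $j$,
\[
\sup_k\int_I\|\phi G\|^2\,dt\lesssim L\mu^2 .
\]
Then $\|G\|_{Y_v}\lesssim L^{1/2}\mu$. By \eqref{lip}, $\|[\phi,g(D)]G\|\lesssim L^{-1}\||D|^{-1}G\|$, and $\tau L^{-2}=L$. Hence $g(D)G$ is controlled whenever $G$ is controlled and $g$ is a smooth symbol.

For the same reason, the error in Lemma \ref{gard} contributes $O(L\mu^2)$ after integration over $I$, whenever $|\hat f|\lesssim|\hat W|$. This dictates the choice $L=\tau^{1/3}$.

\subsection{Estimates for each family}\label{cases}
Suppose that $\Pi(0,\xi)$ has rank one, with eigenvalue $\omega$ and a smooth real eigenvector $r$, $|r|\sim1$, on a neighbourhood of $\operatorname{supp}\chi$. Then $W^\flat=(\chi r)(D)f$ with $|\hat f|\lesssim|\hat W|$. Differentiating the eigenvalue equation gives
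\[
r\cdot Kr=(\partial_j\omega-V_j)|r|^2 .
\]
For slow waves we take $r=e$ or $r=Je$. Its $p$-component is $\nu$, so $r(\xi')\cdot Kr(\xi)$ is smooth in spite of the term $\nu^{-1}\Lambda^j$ in $K$. Lemmas \ref{id} and \ref{gard} then show that $a(D)f$ is controlled, provided that
\begin{equation}\label{a}
\chi^2(\partial_j\omega-V_j)|r|^2=\pm a^2\qquad\text{with $a$ smooth and real.}
\end{equation}
For fast waves the same holds with an extra factor $\nu$ on the left of \eqref{a}.

\subsubsection{Fast waves}
Away from the axis, \eqref{grad} gives $j\in\{1,2\}$ with $\partial_j(\nu\omega_\fa)\ne0$ on $\operatorname{supp}\chi$. For polar $\chi$ we take $j=3$. On the axis $|\partial_3(\nu\omega_\fa)|=1$, while $\nu v\le\nu_0<1$. In both cases $a$ is $\chi$ times a positive smooth symbol. Hence $W^\flat$ is controlled.

\subsubsection{Alfv\'en and slow waves away from the axis}
\textbf{The case of $\Pi_{\al-}$ and $\Pi_{\sw-}$.} Take $j=3$. By \eqref{grad}, $\partial_3\omega-v\le-c_T$. So $W^\flat$ is controlled.

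\textbf{The case of $\Pi_{\al+}$.} Here $W^\flat$ takes values in $\cA$, so \eqref{F1} is trivial. For $v=c_T$ and $j=3$ we have $KW^\flat=(1-c_T)W^\flat$, and $1-c_T\sim\nu^2$. By Lemma \ref{id}, $\nu W^\flat$ is controlled. Since $P_\cG W^\flat=0$, this gives \eqref{F2}.

\textbf{The case of $\Pi_{\sw+}$ and $v=1$.} Near $\{\xi_3=0\}$ take $j=3$. Elsewhere take $j\in\{1,2\}$ with $\xi_j\ne0$ on $\operatorname{supp}\chi$. By \eqref{grad}, $\partial_j\omega_\sw-V_j$ is then $\nu^2$ times a nonvanishing smooth symbol. So $a$ is $\nu\chi$ times a positive smooth symbol. By \eqref{pol}, $\chi P_\cG e$ and $\nu\chi P_\cE e$ are smooth multiples of $a$. This gives \eqref{F1}.

\textbf{The case of $\Pi_{\sw+}$ and $v=c_T$.} Take $j=3$. By \eqref{grad}, \eqref{a} holds with $a$ equal to $\nu\theta\chi$ times a positive smooth symbol. By \eqref{pol}, the symbols $\chi P_\cG e$, $\nu\chi P_\cA e$ and $\nu\theta g\chi e$ are smooth multiples of $a$. This gives \eqref{F2}.

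\subsubsection{Alfv\'en and slow waves near the axis}
Take $j=3$, and consider first $\Pi_+$. Then $W^\flat$ is the sum of an Alfv\'en wave, with values in $\cA$, and a slow wave $(\chi e)(D)f$, with $|\hat f|\lesssim|\hat W|$. The symbol $e$ is singular on the axis. However,
\[
(P_\cE+P_\cG)W^\flat=\mathsf e(D)f,\qquad \mathsf e=\chi(P_\cE+P_\cG)e,
\]
and $\mathsf e$ is smooth by \eqref{pol}, with $p$-component $\nu\chi$.

The symmetric matrix $K'=A^3(0)-1$ annihilates $\cA$. Hence
\[
\langle\phi^2K'W^\flat,W^\flat\rangle=\langle\phi^2K'\mathsf e(D)f,\mathsf e(D)f\rangle ,
\]
and by \eqref{grad},
\[
\mathsf e\cdot K'\mathsf e=\chi^2(\partial_3\omega_\sw-1)|e|^2=\nu^2\chi^2\,(2h_0\theta^2-h_2)\,(1-\theta^2)|e|^2 .
\]
On the axis $2h_0\theta^2-h_2=h_0>0$. By \eqref{pol}, the right side therefore equals $a^2$, where $a$ is $\nu\chi$ times a positive smooth symbol. Since $K=K'+(1-v)$, Lemmas \ref{id} and \ref{gard} give
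\[
\int_I\Big(\|\phi\,a(D)f\|^2+(1-v)\|\phi W^\flat\|^2\Big)dt\lesssim L\mu^2 .
\]
By \eqref{pol}, the first term shows that $P_\cG W^\flat$ and $\nu P_\cE W^\flat$ are controlled. If $v=c_T$, the second term shows that $\nu W^\flat$ is controlled. This gives \eqref{F1} and \eqref{F2}.

Finally consider $\Pi_-$. We have $K=-JK'J-(1+v)$, and $JW^\flat$ has the form just studied. The same computation therefore yields
\[
\int_I\Big(\|\phi\,a(D)f\|^2+(1+v)\|\phi W^\flat\|^2\Big)dt\lesssim L\mu^2 ,
\]
so $W^\flat$ is controlled. All pieces have now been estimated, and the proof of Proposition \ref{flux} is complete.

\end{document}
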